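\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\PP}{{\cal P}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\TT}{{\cal T}}
\renewcommand{\SS}{{\cal S}}
\newcommand{\gate}[3]{#1(#2\to#3)}
\newcommand{\mw}{\mathrm{mw}}

\title{Representation of short distances in monadically dependent graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak $r$-guidance systems are partial orientations that encode shortest paths of length at most $r$.
Dvo\v{r}\'ak proved that they exist with bounded maximum outdegree in classes with structurally bounded expansion,
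and with maximum outdegree $n^{o(1)}$ in structurally nowhere-dense classes.
We show that every $n$-vertex graph of radius-$(r+2)$ merge-width $w$ has such a system of maximum outdegree at most $20w\log_2 n$,
and that this is optimal up to a constant factor.
It follows that the bound $n^{o(1)}$ holds in all transductions of a class if and only if the class is monadically dependent.
We also show that for an edge-stable class, a constant bound holds in all transductions
if and only if the class has structurally bounded expansion.
\end{abstract}

\section{Introduction}

Suppose we want to store a graph $G$ so that, given two vertices at distance at most $r$, we can quickly find
a shortest path between them.  One way to do so is to let each vertex remember a few of its neighbors, and to search
from both ends using only the remembered edges.  For sparse graphs, this idea goes back to Kowalik and Kurowski~\cite{KowKur},
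see also~\cite{dvorlah}.  Dvo\v{r}\'ak~\cite{dvorak} adapted it to dense graphs as follows.  A \emph{partial orientation} of $G$
is a directed graph $\vec{H}$ on $V(G)$ such that $uv\in E(G)$ whenever $(u,v)\in E(\vec{H})$; an edge of $G$ may receive
no direction, one, or both.

\begin{definition}
A partial orientation $\vec{H}$ of $G$ is a \emph{weak $r$-guidance system} if any two distinct vertices at distance at most $r$ in $G$
are joined by a shortest path $P$ with an edge $e$ such that $\vec{H}$ directs every other edge of $P$ towards~$e$.
\end{definition}

If $\vec{H}$ has maximum outdegree $c$ and $r$ is fixed, then such a path can be found using $O(c^{r-1})$ adjacency tests.
Hence, we would like to know in which graph classes $c$ can be made small.

The known answers are phrased in terms of first-order logic.  A \emph{transduction} $T$ takes a fixed number of copies of the input graph
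(keeping track of which vertices are copies of one another), marks arbitrary sets of vertices by a fixed number of unary predicates,
and defines the vertices and the edges of the output graph by fixed first-order formulas.
A class $\HH$ is \emph{transducible} from a class $\GG$ if for some transduction $T$, each graph of $\HH$ is a possible output of $T$
on a graph from $\GG$.  This relation is transitive.  A class has \emph{structurally bounded expansion} (is \emph{structurally nowhere-dense})
if it is transducible from a class with bounded expansion (from a nowhere-dense class).  Throughout the paper, $n$ denotes the number of vertices
of the graph in question.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-dvorak}
Fix a positive integer $r$ and a class $\GG$.
\begin{itemize}
\item If $\GG$ has structurally bounded expansion, then its graphs have weak $r$-guidance systems of maximum outdegree $O(1)$.
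\item If $\GG$ is structurally nowhere-dense, then its graphs have weak $r$-guidance systems of maximum outdegree $n^{o(1)}$.
\end{itemize}
\end{theorem}

A \emph{half-graph} is the bipartite graph with vertices $u_1,\ldots,u_k,v_1,\ldots,v_k$ and edges $u_iv_j$ for $i\le j$.
A class is \emph{monadically stable} if the class of half-graphs is not transducible from it, and \emph{monadically dependent} if the class
of all graphs is not transducible from it.  Structurally nowhere-dense classes are monadically stable.
Monadically dependent classes additionally include, for example, all classes of bounded clique-width or bounded twin-width.

The proof of Theorem~\ref{thm-dvorak} covers the graph by few induced subgraphs of bounded shrub-depth.
Braunfeld et al.~\cite{horizons} later found such covers in all monadically stable classes, and thus the second part of the theorem
holds for these classes as well.  They also showed that among hereditary classes, no others have such covers.
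Beyond the stable setting, Dvo\v{r}\'ak~\cite{dvorak} gave a constant bound for interval graphs and the bound $O(k\log n)$ for graphs of clique-width $k$,
together with the lower bound $\Omega(\log n/\log\log n)$ for $k=6$.  We are not aware of any earlier result for graphs of bounded twin-width.

Our main result is a bound valid for all graphs.  It uses the \emph{radius-$r$ merge-width} $\mw_r(G)$
of Dreier and Toru\'nczyk~\cite{mergewidth}, whose definition we recall in Section~\ref{sec-basic}.
A class has \emph{bounded merge-width} if $\mw_r$ is bounded on it for each $r$; this is the case for classes of bounded twin-width
and for classes with structurally bounded expansion~\cite{mergewidth}.

\begin{theorem}\label{thm-main}
For every positive integer $r$, every $n$-vertex graph $G$ has a weak $r$-guidance system of maximum outdegree at most
$20\,\mw_{r+2}(G)\log_2 n$.
\end{theorem}

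Both factors are necessary: We construct graphs of clique-width and merge-width $O(k)$ that require outdegree $\Omega(k\log (n/k^2))$, already for $r=2$.
In particular, the right order of magnitude for graphs of bounded clique-width, twin-width, or merge-width is $\log n$, which
closes the gap left in~\cite{dvorak}.  Together with a recent theorem of Dreier, M\"ahlmann, Pilipczuk, and Toru\'nczyk~\cite{almost},
Theorem~\ref{thm-main} extends the second part of Theorem~\ref{thm-dvorak} as far as is possible for a property preserved by transductions.

\begin{theorem}\label{thm-dep}
The following claims are equivalent for every class $\GG$.
\begin{itemize}
\item[(i)] $\GG$ is monadically dependent.
\item[(ii)] For every $r$ and every class $\HH$ transducible from $\GG$, the graphs of $\HH$ have weak $r$-guidance systems of maximum outdegree $n^{o(1)}$.
\item[(iii)] The claim (ii) holds for $r=2$.
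\end{itemize}
\end{theorem}

We also extend the first part of Theorem~\ref{thm-dvorak}, to classes with low linear clique-width covers (Corollary~\ref{cor-covers}).
On the other hand, we show that it has a converse in the stable setting.  A class is \emph{edge-stable} if for some $k$, none of its graphs
contains distinct vertices $u_1,\ldots,u_k,v_1,\ldots,v_k$ such that $u_i$ is adjacent to $v_j$ exactly when $i\le j$.

\begin{theorem}\label{thm-stable}
An edge-stable class $\GG$ has structurally bounded expansion if and only if in every class transducible from $\GG$,
the graphs have weak $2$-guidance systems of bounded maximum outdegree.
\end{theorem}

Dvo\v{r}\'ak~\cite{dvorak} asked which hereditary classes admit outdegree $n^{o(1)}$, and which admit outdegree $O(1)$.
Theorem~\ref{thm-dep} answers the transduction-invariant form of the first question, and Theorem~\ref{thm-stable} answers
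that of the second one for edge-stable classes.  We discuss what remains open in Section~\ref{sec-concl}.  The other sections have the following content.
\begin{itemize}
\item Section~\ref{sec-basic} recalls merge sequences and introduces their height.
\item Section~\ref{sec-main} proves Theorem~\ref{thm-main}, in a stronger form where the height replaces $\log_2 n$.
\item Section~\ref{sec-algo} gives the algorithmic consequences.
\item Section~\ref{sec-lb} contains the lower bounds and completes the proof of Theorem~\ref{thm-dep}.
\item Section~\ref{sec-nc} shows that bounded outdegree in all transductions forces linear neighborhood complexity, and derives Theorem~\ref{thm-stable}.
\end{itemize}

\section{Basic properties of merge sequences}\label{sec-basic}

Let $d_G$ denote the distance in a graph $G$ and $N(v)$ the neighborhood of a vertex $v$.  For distinct vertices $u$ and $v$ of the same component,
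let $\gate{G}{u}{v}$ be the set of vertices $z\in N(u)$ with $d_G(z,v)=d_G(u,v)-1$.  We always work with the following criterion,
which is proved by induction on the distance.

\begin{observation}[Dvo\v{r}\'ak~\cite{dvorak}]\label{obs-char}
A partial orientation of $G$ is a weak $r$-guidance system exactly when for all vertices $u$ and $v$ with $2\le d_G(u,v)\le r$,
it contains an edge from $u$ to $\gate{G}{u}{v}$ or an edge from $v$ to $\gate{G}{v}{u}$.
\end{observation}

\begin{definition}[Dreier and Toru\'nczyk~\cite{mergewidth}]
A \emph{merge sequence} of a graph $G$ is a sequence $(\PP_1,R_1),\ldots,(\PP_m,R_m)$, where
\begin{itemize}
\item $\PP_1,\ldots,\PP_m$ are partitions of $V(G)$, each refining the next one, such that $\PP_1$ consists of singletons and $\PP_m$ has one part,
\item $R_1\subseteq \cdots\subseteq R_m$ are sets of unordered pairs of distinct vertices, and
\item for every $t$ and all $A,B\in\PP_t$ (possibly equal), the pairs $ab\not\in R_t$ of distinct vertices $a\in A$ and $b\in B$
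are either all edges or all non-edges of $G$.
\end{itemize}
Let $d_t$ denote the distance in the graph $(V(G),R_t)$.  The \emph{radius-$r$ width} of the sequence is the maximum, over $t<m$ and $v\in V(G)$,
of the number of parts of $\PP_t$ containing a vertex $z$ with $d_{t+1}(v,z)\le r$.  The minimum radius-$r$ width of a merge sequence of $G$ is denoted by $\mw_r(G)$.
\end{definition}

We refer to the indices $t$ as \emph{times}.  Note that the distances $d_t$ can only decrease with time.
The third condition is used only in the following form.

\begin{observation}\label{obs-swap}
Suppose that $a$ and $a'$ lie in the same part of $\PP_t$, and that $d_t(a,z)\ge 2$ and $d_t(a',z)\ge 2$.
Then $az\in E(G)$ if and only if $a'z\in E(G)$.
\end{observation}

A \emph{choice of leaders} selects for each time $t$ one vertex, the \emph{leader}, in each part of $\PP_t$, so that every leader at time $t+1$
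is also a leader at time $t$.  Let $\lambda_t(v)$ be the leader of the part of $\PP_t$ containing $v$.  Thus, if $\lambda_t(v)$ is still a leader
at a time $s\ge t$, then $\lambda_s(v)=\lambda_t(v)$.  A time $t<m$ is \emph{critical} for $v$ if $\lambda_{t+1}(v)\neq \lambda_t(v)$.
The \emph{height} of the merge sequence is the least $h$ such that for some choice of leaders, every vertex has at most $h$ critical times.
The usual heavy path argument~\cite{sleator} gives the following bound.

\begin{observation}\label{obs-height}
Every merge sequence of an $n$-vertex graph has height at most $\log_2 n$.
\end{observation}
\begin{proof}
Let each part of $\PP_{t+1}$ inherit the leader of a largest part of $\PP_t$ contained in it.  Whenever the leader of $v$ changes,
the size of the part containing $v$ at least doubles.
\end{proof}

A merge sequence with a choice of leaders is \emph{simple} if $R_1=\emptyset$ and in each step, at most one vertex ceases to be a leader.

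\begin{observation}\label{obs-simple}
A merge sequence with a choice of leaders can be made simple without increasing its radius-$r$ width or the number of critical times of any vertex.
\end{observation}
\begin{proof}
Since $\PP_1$ consists of singletons, we can replace $R_1$ by $\emptyset$.  Next, we split the step from $\PP_t$ to $\PP_{t+1}$ into several steps.
In each of them, we take one part $A\in\PP_t$ whose leader is not a leader at time $t+1$, and merge it into the current part
containing the vertex that leads the vertices of $A$ at time $t+1$.  Each intermediate partition is paired with $R_{t+1}$.
It refines $\PP_{t+1}$, and thus we obtain a merge sequence; and it is refined by $\PP_t$, and thus the width does not increase.
Each vertex has the same sequence of distinct leaders as before.
\end{proof}

Recall that a graph has \emph{clique-width} at most $k$ if it can be built from single vertices using $k$ labels and the following operations:
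the disjoint union of two graphs, changing all labels $i$ to $j$, and joining all vertices labeled $i$ to all vertices labeled $j\neq i$.
For \emph{linear clique-width}, one operand of each union must be a single vertex.  The bound on the width in the next lemma is standard, see~\cite{mergewidth}.

\begin{lemma}\label{lemma-cw}
A graph $G$ of clique-width at most $k$ has a merge sequence whose radius-$r$ width is at most $2k$ for every $r$.
If $G$ has linear clique-width at most $k$, then we can moreover require the height to be at most $k$.
\end{lemma}
\begin{proof}
Perform the unions of the construction of $G$ one at a time.  At any moment, $V(G)$ is split into \emph{blocks}, the vertex sets of the graphs
built so far (initially singletons).  Partition each block according to the labels right after the union that created it.
Let $\PP_t$ consist of the resulting classes and let $R_t$ consist of all pairs contained in a block.  In a final step, merge all the classes.
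Vertices of the same class keep a common label and have the same neighbors in $G$ outside of their block, and thus this is a merge sequence.
Each component of $(V(G),R_{t+1})$ is a block, and it intersects at most $2k$ parts of $\PP_t$.

In the linear case, the vertices are added one by one to a single block.  Let the leader of each part be its earliest vertex.
Right after a vertex $v$ is added, the block contains at most $k$ leaders, and all the leaders that $v$ has from then on are among them.
Hence, $v$ has at most $k$ critical times.
\end{proof}

\section{Weak guidance systems in graphs of small merge-width}\label{sec-main}

A merge sequence can be long, and a vertex cannot afford to record something at every time.  We let it record neighbors only at its critical times.
Consider vertices $u$ and $v$ and a vertex $y\in\gate{G}{v}{u}$.  We will find a time at which $v$ has just acquired a leader $x$, and $u$ is still far from
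both $v$ and $x$ in the metric $d_t$.  If $y$ is near to $v$ or to $x$ at this time, then $v$ takes care of the pair.  Otherwise $u$ does,
by treating $x$ as a substitute for $v$.  Distinguishing between near and far vertices in the metric $d_t$ is in the spirit of the locality
arguments of~\cite{mergewidth}.

In the following two lemmas, we fix a graph $G$, its merge sequence, and a positive integer $r$.  We start with the case that $y$ is near.

\begin{lemma}\label{lemma-near}
For all vertices $v$ and $c$ and every time $t$, there exists a set $\Lambda(v,c,t)\subseteq N(v)$ with the following properties.
\begin{itemize}
\item Its size is at most the number of parts of $\PP_t$ containing a vertex $z$ with $d_t(c,z)\le r+1$.
\item If $u$ is a vertex such that $2\le d_G(u,v)\le r$ and $d_t(c,u)>r+2$, and some $y\in\gate{G}{v}{u}$ satisfies $d_t(c,y)\le 3$,
then $\Lambda(v,c,t)$ intersects $\gate{G}{v}{u}$.
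\end{itemize}
\end{lemma}
\begin{proof}
Let
$$L=\{z\in V(G): 1\le d_G(v,z)\le r-1\text{ and } d_t(c,z)\le d_G(v,z)+2\}.$$
For each part $A\in\PP_t$ intersecting $L$, choose $z_A\in A\cap L$ with $d_G(v,z_A)$ minimum, and put one vertex $g_A\in \gate{G}{v}{z_A}$ into $\Lambda(v,c,t)$.
The first property is clear.

Let $u$ and $y$ be as in the second property, and let $z_0z_1\ldots z_\ell$ be a shortest path in $G$ with $z_0=v$, $z_1=y$, and $z_\ell=u$.
The inequality $d_t(c,z_i)\le i+2$ holds for $i=1$ and fails for $i=\ell$.  Hence, there exists $i\in\{1,\ldots,\ell-1\}$ such that
$$d_t(c,z_i)\le i+2\qquad\text{and}\qquad d_t(c,z_{i+1})\ge i+4.$$
In particular, $z_i\in L$.  Let $A$ be the part of $\PP_t$ containing $z_i$.  We have $d_G(v,z_A)\le i$, and since $z_A\in L$, also $d_t(c,z_A)\le i+2$.
Therefore, $d_t(z_i,z_{i+1})\ge 2$ and $d_t(z_A,z_{i+1})\ge 2$, and Observation~\ref{obs-swap} shows that $z_A$ is adjacent to $z_{i+1}$ in $G$.
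Consequently,
$$d_G(g_A,u)\le d_G(g_A,z_A)+d_G(z_A,u)\le (i-1)+(\ell-i)=\ell-1,$$
and $g_A\in\gate{G}{v}{u}$.
\end{proof}

The point of the second lemma is that a single set of constant size works for all times simultaneously.

\begin{lemma}\label{lemma-far}
For all vertices $u$ and $x$, there exists a set $\Phi(u,x)\subseteq N(u)$ of size at most six with the following property.
Let $t$ be any time and let $v$ be a vertex in the same part of $\PP_t$ as $x$ such that $2\le d_G(u,v)\le r$.
If some $y\in\gate{G}{v}{u}$ satisfies $d_t(x,y)\ge 2$ and $d_t(v,y)\ge 4$, then $\Phi(u,x)$ intersects $\gate{G}{u}{v}$.
\end{lemma}
\begin{proof}
For a positive integer $j$, let $Y_j=\{z\in N(x):d_G(u,z)=j\}$.  At most three of these sets are non-empty.
For each non-empty $Y_j$, we choose two (not necessarily distinct) vertices:
\begin{itemize}
\item a vertex $y_j\in Y_j$ maximizing the number of times $s$ such that $d_s(x,y_j)\ge 2$, and then
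\item a vertex $y'_j\in Y_j$ maximizing the number of times $s$ such that both $d_s(x,y'_j)\ge 2$ and $d_s(y_j,y'_j)\ge 3$.
\end{itemize}
We put one vertex of $\gate{G}{u}{y_j}$ and one vertex of $\gate{G}{u}{y'_j}$ into $\Phi(u,x)$.  As the distances $d_s$ only decrease,
the times counted in either rule form an initial segment.  Hence, if any vertex of $Y_j$ satisfies the condition of a rule at a given time,
then so does the vertex chosen by this rule.

Consider $t$, $v$, and $y$ as in the statement, and let $j=d_G(u,v)-1=d_G(u,y)$.  It suffices to show that $v$ is adjacent in $G$ to $y_j$ or to $y'_j$,
since then the corresponding vertex of $\Phi(u,x)$ belongs to $\gate{G}{u}{v}$.

Since $y$ is adjacent to $v$, Observation~\ref{obs-swap} shows that it is adjacent to $x$.  Thus $y\in Y_j$, and the first rule ensures that $d_t(x,y_j)\ge 2$.
If $d_t(v,y_j)\ge 2$, then $v$ is adjacent to $y_j$ by Observation~\ref{obs-swap}.  Suppose that $d_t(v,y_j)\le 1$.
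Then $d_t(y_j,y)\ge 3$, and thus $y$ satisfies the condition of the second rule at time $t$.  It follows that $d_t(x,y'_j)\ge 2$ and $d_t(y_j,y'_j)\ge 3$.
The latter inequality gives $d_t(v,y'_j)\ge 2$, and thus $v$ is adjacent to $y'_j$ by Observation~\ref{obs-swap}.
\end{proof}

It remains to arrange that $u$ knows the relevant leader $x$.  This is achieved by assigning the role of $u$ to the vertex whose leader is replaced first.

\begin{theorem}\label{thm-height}
If a graph $G$ has a merge sequence of radius-$(r+2)$ width $w$ and height $h$, then $G$ has a weak $r$-guidance system of maximum outdegree at most $20wh$.
\end{theorem}
\begin{proof}
Choose the leaders so that each vertex has at most $h$ critical times.  By Observation~\ref{obs-simple}, we can assume that the sequence
$(\PP_1,R_1),\ldots,(\PP_m,R_m)$ is simple.  For a vertex $v$ and a time $t$ critical for $v$, let $K(v,t)$ be the set of leaders of the parts of $\PP_t$ that contain a vertex $z$ with
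$$d_{t+1}(a,z)\le r+2\quad\text{for some }a\in\{v,\lambda_t(v),\lambda_{t+1}(v)\}.$$
We have $|K(v,t)|\le 3w$.  Let $\vec{H}$ be the partial orientation containing, for each such $v$ and $t$, the edges from $v$ to
$$\Lambda(v,v,t+1)\;\cup\;\Lambda(v,\lambda_{t+1}(v),t+1)\;\cup\bigcup_{x\in K(v,t)}\Phi(v,x).$$
Since $\PP_t$ refines $\PP_{t+1}$, each of the first two sets has size at most $w$.  Hence, $\vec{H}$ has maximum outdegree at most $(2w+6\cdot 3w)h=20wh$.

Let $u$ and $v$ be vertices with $2\le d_G(u,v)\le r$.  We verify the condition of Observation~\ref{obs-char}.
Say that $u$ and $v$ are \emph{linked} at time $t$ if $d_t(a,c)\le r+2$ for some $a\in\{u,\lambda_t(u)\}$ and $c\in\{v,\lambda_t(v)\}$.
They are not linked at time $1$, because $R_1=\emptyset$, and they are linked at time $m$, because they have the same leader.
Fix $t$ such that they are linked at time $t+1$ but not at time $t$, and let $p=\lambda_t(u)$ and $q=\lambda_t(v)$.  Note that $p\neq q$.

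Only one leader is left at time $m$, and at most one leader is lost in each step.  By symmetry between $u$ and $v$, we can thus assume that there exists
a time $s\ge t$ such that $p$ is a leader at time $s$ but not at time $s+1$, while $q$ is still a leader at time $s+1$.
Then $s$ is critical for $u$, and we have
$$\lambda_{t+1}(u)\in\{\lambda_s(u),\lambda_{s+1}(u)\}\qquad\text{and}\qquad \lambda_{t+1}(v)=\lambda_s(v)=q.$$
Since $u$ and $v$ are linked at time $t+1$, there exist $a\in\{u,\lambda_s(u),\lambda_{s+1}(u)\}$ and $c\in\{v,q\}$ such that
$d_{s+1}(a,c)\le d_{t+1}(a,c)\le r+2$.  The part of $\PP_s$ containing $c$ has leader $q$, and thus $q\in K(u,s)$.
Therefore, $\vec{H}$ contains all edges from $u$ to $\Phi(u,q)$.

Let $b\le t$ be the first time such that $\lambda_b(v)=q$, and let $y$ be any vertex of $\gate{G}{v}{u}$.
If $d_b(v,y)\ge 4$ and $d_b(q,y)\ge 4$, then Lemma~\ref{lemma-far} applied at time $b$ shows that $\Phi(u,q)$ intersects $\gate{G}{u}{v}$, and we are done.

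Otherwise, we have $d_b(c,y)\le 3$ for some $c\in\{v,q\}$.  This implies $b>1$, since for $b=1$ we would have $q=v\neq y$ and $R_b=\emptyset$.
Hence, the time $b-1$ is critical for $v$, and $\vec{H}$ contains all edges from $v$ to $\Lambda(v,c,b)$.
As $u$ and $v$ are not linked at time $t$, we have $d_b(c,u)\ge d_t(c,u)>r+2$.  By Lemma~\ref{lemma-near}, the set $\Lambda(v,c,b)$ intersects $\gate{G}{v}{u}$, as required.
\end{proof}

Theorem~\ref{thm-main} follows from Theorem~\ref{thm-height} and Observation~\ref{obs-height}.
By Lemma~\ref{lemma-cw}, it includes the bound $O(k\log n)$ of~\cite{dvorak} for graphs of clique-width $k$.
To apply it to monadically dependent classes, we use the following result.

\begin{theorem}[Dreier, M\"ahlmann, Pilipczuk, and Toru\'nczyk~\cite{almost}]\label{thm-almost}
For every monadically dependent class $\GG$ and every $r$, the $n$-vertex graphs $G\in\GG$ satisfy $\mw_r(G)\le n^{o(1)}$.
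\end{theorem}

\begin{corollary}\label{cor-main}
Let $\GG$ be a class of graphs and $r$ a positive integer.
\begin{itemize}
\item If $\GG$ has bounded merge-width, and in particular if it has bounded twin-width, then its graphs have weak $r$-guidance systems of maximum outdegree $O(\log n)$.
\item If $\GG$ is monadically dependent, then its graphs have weak $r$-guidance systems of maximum outdegree $n^{o(1)}$.
\end{itemize}
\end{corollary}

When the height is bounded, the logarithm disappears.  A class $\GG$ has \emph{low linear clique-width covers} if for every $a$ there exists $k$
with the following property: Every $G\in\GG$ has a family of at most $k$ sets of vertices, each inducing a subgraph of linear clique-width at most $k$,
such that any $a$ vertices of $G$ lie in a common member of the family.  These are the classes with low linear rank-width covers studied by Ne\v{s}et\v{r}il et al.~\cite{linrw}.
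They include all classes with structurally bounded expansion~\cite{sbe,linrw}, as well as classes that are not edge-stable, such as half-graphs and bipartite permutation graphs~\cite{linrw}.
Hence, the next claim strictly extends the first part of Theorem~\ref{thm-dvorak}.

\begin{corollary}\label{cor-covers}
For every $r$, every graph of linear clique-width at most $k$ has a weak $r$-guidance system of maximum outdegree at most $40k^2$.
If a class has low linear clique-width covers, then for every $r$, its graphs have weak $r$-guidance systems of bounded maximum outdegree.
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{lemma-cw} and Theorem~\ref{thm-height}.  For the second one, we argue as in~\cite{dvorak}.
Take the family for $a=r+1$ and the union of the weak $r$-guidance systems of the subgraphs induced by its members; the maximum outdegree is at most $40k^3$.
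A shortest path of length at most $r$ in $G$ is contained in one of these subgraphs, and any shortest path between its ends in the subgraph is also shortest in $G$.
\end{proof}

\section{Algorithmic aspects}\label{sec-algo}

All choices made in Section~\ref{sec-main} are determined by comparing distances in $G$ and in the graphs $(V(G),R_t)$.
Thus, given a merge sequence of radius-$(r+2)$ width $w$, we can find a weak $r$-guidance system of maximum outdegree at most $20w\log_2 n$ in polynomial time.
The merge sequence is not needed if we allow one more logarithmic factor.  Indeed, Dvo\v{r}\'ak~\cite{dvorak} gave a deterministic polynomial-time algorithm
that finds a weak $r$-guidance system whose maximum outdegree is within a factor of $O(\log n)$ from the optimum.  By Theorem~\ref{thm-main},
its output has maximum outdegree $O(\mw_{r+2}(G)\log^2 n)$.

\begin{corollary}
Fix a monadically dependent class $\GG$ and a positive integer $r$.  A graph $G\in\GG$ can be preprocessed in polynomial time into
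a data structure of size $n^{1+o(1)}$ that, given two vertices, in time $n^{o(1)}$ either returns a shortest path between them or reports that their distance exceeds $r$.
\end{corollary}
\begin{proof}
We compute a weak $r$-guidance system of maximum outdegree $c=n^{o(1)}$ as above.  Dreier et al.~\cite{nbhd} proved that $V(G)$ has an ordering in which
every neighborhood is a union of $n^{o(1)}$ intervals, and such an ordering can be found in polynomial time by the method of Welzl~\cite{welzl}.
We store the guidance system and these intervals, and thus we can test adjacency in time $n^{o(1)}$.  To answer a query for distinct vertices $u$ and $v$,
we go through the $O(c^{r-1})$ pairs of directed paths from $u$ and from $v$ of total length at most $r-1$, and we take a shortest pair whose ends are adjacent in $G$, if there is one.
\end{proof}

\section{Graphs that require large outdegree}\label{sec-lb}

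Let us first show that Theorems~\ref{thm-main} and~\ref{thm-height} are tight.  The idea is to make the common neighbor of two vertices
correspond to their nearest common ancestor in a binary tree.

\begin{theorem}\label{thm-lb}
For all positive integers $k$ and $d$, there exists a graph $G$ with fewer than $3k^22^d$ vertices and of clique-width at most $4k+2$
such that every weak $2$-guidance system of $G$ has maximum outdegree at least $kd/4$.
\end{theorem}
\begin{proof}
Consider the complete rooted binary tree with $2^d$ leaves.  The graph $G$ has vertices $a_{x,i}$ and $b_{x,i}$ for each leaf $x$ and $i\in\{1,\ldots,k\}$,
and vertices $z_{y,i,j}$ for each inner node $y$ and $i,j\in\{1,\ldots,k\}$.  The vertex $z_{y,i,j}$ is adjacent to $a_{x,i}$ for all leaves $x$ in the left subtree of $y$,
and to $b_{x',j}$ for all leaves $x'$ in the right subtree of $y$.  There are no other edges.  We have $|V(G)|=2k2^d+k^2(2^d-1)<3k^22^d$.

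We build $G$ along the tree, starting from the leaves.  In the graph built for a subtree, the vertices $a_{x,i}$ have label $\alpha_i$, the vertices $b_{x,j}$ have label $\beta_j$,
and all other vertices have label $\zeta$.  At an inner node $y$, we change each $\alpha_i$ to $\alpha'_i$ in the right subtree and each $\beta_j$ to $\beta'_j$ in the left subtree,
and take the disjoint union.  We then add the vertices $z_{y,i,j}$ one by one; each of them is introduced with a new label $\nu$, joined to the labels $\alpha_i$ and $\beta_j$,
and relabeled to $\zeta$.  Finally, we change the primed labels back.  This uses $4k+2$ labels.

Let $\vec{H}$ be a weak $2$-guidance system of $G$, and let $y$ be an inner node whose two subtrees have $2^{h-1}$ leaves each.  If $x$ is a leaf of the left subtree
and $x'$ is a leaf of the right subtree, then $z_{y,i,j}$ is the only common neighbor of the non-adjacent vertices $a_{x,i}$ and $b_{x',j}$.
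By Observation~\ref{obs-char}, it is an outneighbor of one of them.  As this holds for all $x$ and $x'$, either all these vertices $a_{x,i}$ or all these vertices $b_{x',j}$
have $z_{y,i,j}$ as an outneighbor.  There are $2^{d-h}$ such nodes $y$ for each $h\in\{1,\ldots,d\}$, and thus at least
$$\sum_{h=1}^d 2^{d-h}\cdot k^2\cdot 2^{h-1}=k^2d\,2^{d-1}$$
edges of $\vec{H}$ leave the $2k2^d$ vertices of the form $a_{x,i}$ or $b_{x,i}$.  One of them has outdegree at least $kd/4$.
\end{proof}

By Lemma~\ref{lemma-cw}, these graphs satisfy $\mw_r(G)\le 8k+4$ for every $r$, and for each $r\ge 2$ they require outdegree at least $\frac{k}{4}\log_2\frac{n}{3k^2}$.
Hence, for any fixed $\varepsilon>0$, Theorem~\ref{thm-main} is tight up to a constant factor in the range $k\le n^{1/2-\varepsilon}$.  For $k=1$, we obtain graphs of clique-width at most $6$
that require outdegree $\frac14\log_2(n/3)$.  In particular, linear clique-width cannot be replaced by clique-width in Corollary~\ref{cor-covers}.

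Next, we note that the radius in Theorem~\ref{thm-main} cannot be lowered below~$r$.

\begin{lemma}\label{lemma-subdiv}
For integers $r,k\ge 2$, let $G$ be obtained from $K_k$ by replacing each edge by a path of length $r$.  Then $\mw_{r-1}(G)\le r+2$,
and every weak $r$-guidance system of $G$ has maximum outdegree at least $(k-1)/2=\Omega(\sqrt{n/r})$.
\end{lemma}
\begin{proof}
We process the paths one at a time, adding their edges to $R_t$ and merging their internal vertices into a single growing part $X$; at the end, we merge all parts.
Every edge incident with $X$ belongs to $R_t$, and thus this is a merge sequence.  A ball of radius $r-1$ in $(V(G),R_{t+1})$ contains at most two vertices of $K_k$,
and the only other parts of $\PP_t$ that it can intersect are $X$ and the $r-1$ singletons inside the current path.

Any two vertices of $K_k$ are joined by a unique shortest path in $G$, and by Observation~\ref{obs-char}, one of them has an outneighbor inside this path.
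Hence, the outdegrees of the $k$ vertices of $K_k$ sum to at least $\binom{k}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dep}]
If $\GG$ is monadically dependent, then so is every class transducible from $\GG$, and (ii) follows from Corollary~\ref{cor-main}.
Clearly, (ii) implies (iii).  If $\GG$ is not monadically dependent, then the class of all graphs is transducible from it, and (iii) fails by Lemma~\ref{lemma-subdiv} with $r=2$.
\end{proof}

\section{Bounded outdegree and neighborhood complexity}\label{sec-nc}

For sets $X$ and $Y$ of vertices of a graph $G$, let $\SS(Y,X)=\{N(y)\cap X:y\in Y\}$, viewed as a system of subsets of $X$.
A class $\GG$ has \emph{linear neighborhood complexity} if $|\SS(V(G),A)|=O(|A|)$ for all $G\in\GG$ and all non-empty $A\subseteq V(G)$.
We derive Theorem~\ref{thm-stable} from the following result, which does not assume stability.

\begin{theorem}\label{thm-nc}
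Suppose that in every class transducible from $\GG$, the graphs have weak $2$-guidance systems of bounded maximum outdegree.
Then $\GG$ has linear neighborhood complexity.
\end{theorem}

Let $\SS$ be a system of subsets of a finite set $X$.  For $x\in X$, an \emph{$x$-pair} is an unordered pair of members of $\SS$ whose symmetric difference is $\{x\}$.
Let $e(x)$ denote the number of $x$-pairs.  Note that deleting $x$ from all sets decreases the number of distinct sets by exactly $e(x)$.
Recall that the \emph{VC-dimension} of $\SS$ is the maximum size of a set $X'\subseteq X$ such that each subset of $X'$ is the intersection of $X'$ with a member of $\SS$.
If it is at most $d$, then $|\SS|\le (|X|+1)^d$ by the Sauer--Shelah lemma, and by a result of Haussler, Littlestone, and Warmuth~\cite{hlw},
\begin{equation}\label{eq-hlw}
\sum_{x\in X} e(x)\le d|\SS|.
\end{equation}
Given $Z\subseteq X$, we say that a set $S\in\SS$ \emph{points to $z$ with respect to $Z$} if $z$ is the unique element of $Z$ such that $S\mathbin{\triangle}\{z\}\in\SS$.

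The idea of combining (\ref{eq-hlw}) with random sampling to obtain a definable partition is due to Dreier, M\"ahlmann, McCarty, Pilipczuk, and Toru\'nczyk~\cite{nbhd},
who used it to prove the bound $|A|^{1+o(1)}$ for monadically dependent classes.  Their argument loses logarithmic factors, which we cannot afford.
We avoid them by using the following form of the sampling step, and by replacing their induction on the VC-dimension with an application of the guidance system.

\begin{lemma}\label{lemma-sample}
Let $d,\beta\ge 1$ be integers and let $\delta=\delta(d,\beta)=1/(96\beta d^2)$.  Let $\SS$ be a system of subsets of $X$ of VC-dimension at most $d$, let $s>0$,
and let $Z_0\subseteq X$ be a non-empty set such that $s\le e(z)\le \beta s$ for all $z\in Z_0$.  Then there exists $Z\subseteq Z_0$ such that at least $\delta|Z_0|$ elements of $Z$
are each pointed to by at least $\delta s$ sets with respect to $Z$.
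\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph without isolated vertices whose edges are the $z$-pairs for $z\in Z_0$.  By (\ref{eq-hlw}) applied to the system $V(\Gamma)$,
we have $s|Z_0|\le |E(\Gamma)|\le d|V(\Gamma)|$.  At least half of the vertices of $\Gamma$ thus have degree at most $4d$, and this gives at least $s|Z_0|/(2d)$ such vertices.

Put each element of $Z_0$ into $Z$ independently with probability $p=1/(4d)$.  The edges at a vertex of $\Gamma$ correspond to distinct elements of $Z_0$.
Hence, a vertex of degree between $1$ and $4d$ points to some element with probability at least $p(1-p)^{4d-1}\ge 1/(12d)$.
Fix $Z$ so that at least $s|Z_0|/(24d^2)$ sets point to some element.  At most $\delta s|Z_0|\le s|Z_0|/(48d^2)$ of them point to elements that are pointed to by fewer than $\delta s$ sets.
Each element $z$ is pointed to by at most $2e(z)\le 2\beta s$ sets, and thus the remaining sets point to at least $|Z_0|/(96\beta d^2)$ distinct elements.
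\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nc}]
The class $\GG$ is monadically dependent by Theorem~\ref{thm-dep}.  Hence, there exists $d\ge 1$ such that all systems $\SS(Y,X)$ in graphs from $\GG$ have VC-dimension at most $d$,
as otherwise all bipartite graphs, and thus all graphs, would be transducible from $\GG$.
Let $K$ be a large integer, and suppose that a graph $G\in\GG$ contains a set $A$ such that the system $\SS=\SS(V(G),A)$ has more than $K|A|+1$ members.
Choose such a set $A$ inclusion-wise minimal; it is non-empty.  We will obtain an upper bound on $K$.

First, we find $\Omega(|A|)$ large disjoint definable sets of vertices.  By minimality, $|\SS(V(G),A\setminus\{a\})|\le K(|A|-1)+1$ for every $a\in A$.
It follows that $e(a)>K$ for every $a\in A$, and that $|\SS|\le 2K|A|$.  By (\ref{eq-hlw}), at least half of the elements $a\in A$ satisfy $e(a)\le 4dK$.
Apply Lemma~\ref{lemma-sample} to these elements with $s=K$ and $\beta=4d$, and let $\delta_1=\delta(d,4d)$.  We obtain sets $A_1\subseteq Z\subseteq A$ such that $|A_1|\ge \delta_1|A|/2$
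and each $a\in A_1$ is pointed to by at least $\delta_1K$ members of $\SS$ with respect to $Z$.
Let $B\subseteq V(G)$ contain exactly one vertex $b$ with $N(b)\cap A=S$ for each $S\in\SS$, and for $a\in A_1$, let
$$P_a=\{b\in B: N(b)\cap A\text{ points to $a$ with respect to $Z$}\}.$$
The sets $P_a$ are pairwise disjoint and have size at least $\delta_1K$.  Moreover, the relation $b\in P_a$ is expressed by a fixed first-order formula
with unary predicates for $A$, $B$, $Z$, and $A_1$.

Next, we repeat the sampling inside each set $P_a$, with the roles of the two sides exchanged.  The vertices of $P_a$ have distinct neighborhoods in $A$, and thus $|\SS(A,P_a)|\ge\log_2|P_a|$.
Let $Q_a\subseteq P_a$ be an inclusion-wise minimal set such that the system $\TT_a=\SS(A,Q_a)$ has the same size as $\SS(A,P_a)$.  Then
$$q_a:=|Q_a|\ge\log_2|\TT_a|\ge \log_2\log_2(\delta_1K).$$
In the system $\TT_a$, every $b\in Q_a$ satisfies $1\le e(b)\le (q_a+1)^d$, the first inequality by the minimality of $Q_a$.  Hence, for some $i\ge 0$, at least
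$q_a/(d\log_2(q_a+1)+1)$ elements $b\in Q_a$ satisfy $2^i\le e(b)<2^{i+1}$.  Apply Lemma~\ref{lemma-sample} to them with $s=2^i$ and $\beta=2$.
We obtain a set $Z_a\subseteq Q_a$ in which at least $k$ elements are pointed to by some member of $\TT_a$ with respect to $Z_a$.  Here $k$ depends only on $d$ and $K$, and tends to infinity with $K$.

Let $Q=\bigcup_{a\in A_1}Q_a$ and $Z'=\bigcup_{a\in A_1} Z_a$, and let $H$ be the graph with vertex set $(A_1\times\{1\})\cup (Z'\times\{2\})\cup (A\times\{3\})$ and the following edges.
For each $a\in A_1$ and $b\in Z_a$, the vertex $(b,2)$ is adjacent to
\begin{itemize}
\item the vertex $(a,1)$, and
\item all vertices $(x,3)$ such that the set $N(x)\cap Q_a$ points to $b$ in the system $\TT_a$ with respect to $Z_a$.
\end{itemize}
Since $Q_a=Q\cap P_a$ and $Z_a=Z'\cap P_a$, the graph $H$ is obtained from $G$ by a transduction that depends on neither $G$ nor $K$; it uses three copies and
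two further predicates for $Q$ and $Z'$.  Therefore, $H$ has a weak $2$-guidance system $\vec{H}$ of maximum outdegree at most $c$, where $c$ depends only on $\GG$.

Suppose that $N(x)\cap Q_a$ points to $b\in Z_a$, where $x\in A$.  A set points to at most one element, and thus $(b,2)$ is the only common neighbor in $H$ of the non-adjacent vertices $(a,1)$ and $(x,3)$.
By Observation~\ref{obs-char}, $(b,2)$ is an outneighbor of one of them in $\vec{H}$.  This applies to at least $k|A_1|$ distinct vertices $b$, and so
$$k|A_1|\le c(|A_1|+|A|)\le c(1+2/\delta_1)|A_1|.$$
This is false if $K$ is sufficiently large.  For such $K$, we conclude that $|\SS(V(G),A)|\le K|A|+1$ for all $G\in\GG$ and $A\subseteq V(G)$.
\end{proof}

To finish, we need two known characterizations.

\begin{theorem}\label{thm-known}
Let $\GG$ be a class of graphs.
\begin{itemize}
\item[(a)] If $\GG$ is edge-stable and monadically dependent, then it is monadically stable (Ne\v{s}et\v{r}il et al.~\cite{rankstab}).
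\item[(b)] If $\GG$ is monadically stable and every class transducible from $\GG$ has linear neighborhood complexity, then $\GG$ has structurally bounded expansion
(Dreier, Gajarsk\'y, and Pilipczuk~\cite{reversal}).
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-stable}]
If $\GG$ has structurally bounded expansion, then so does every class transducible from $\GG$, and Theorem~\ref{thm-dvorak} applies.
Conversely, suppose that the outdegree is bounded in every class transducible from $\GG$.  Then $\GG$ is monadically dependent by Theorem~\ref{thm-dep},
and thus monadically stable by Theorem~\ref{thm-known}(a).  By transitivity, every class transducible from $\GG$ satisfies the assumption of Theorem~\ref{thm-nc},
and hence has linear neighborhood complexity.  Theorem~\ref{thm-known}(b) gives the conclusion.
\end{proof}

\section{Conclusions}\label{sec-concl}

We have determined
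\begin{itemize}
\item the classes all of whose transductions admit weak guidance systems of maximum outdegree $n^{o(1)}$,
\item the edge-stable classes all of whose transductions admit bounded maximum outdegree, and
\item the worst-case maximum outdegree in terms of merge-width or clique-width, up to a constant factor.
\end{itemize}
The questions of~\cite{dvorak} in their literal form, for hereditary classes and without reference to transductions, remain open.
Their answers must look different, since interval graphs admit bounded outdegree~\cite{dvorak} and are not monadically dependent.

We also do not know how to characterize bounded outdegree in all transductions without assuming stability.  Theorem~\ref{thm-stable} does not extend verbatim:
Transductions of half-graphs have bounded linear clique-width, and thus Corollary~\ref{cor-covers} applies to them.
Theorems~\ref{thm-lb} and~\ref{thm-nc} give necessary conditions, which suggest the following answer.

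\begin{problem}
Is it true that all classes transducible from $\GG$ admit weak $2$-guidance systems of bounded maximum outdegree if and only if
$\GG$ has bounded merge-width and the class of graphs of clique-width at most $6$ is not transducible from $\GG$?
\end{problem}

Finally, Theorem~\ref{thm-main} and Lemma~\ref{lemma-subdiv} leave a gap of two in the radius.

\begin{problem}
Does every $n$-vertex graph $G$ have a weak $r$-guidance system of maximum outdegree at most $f(r,\mw_r(G))\log n$, for some function $f$?
\end{problem}

\end{document}
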